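\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\title{Approximating Helly's Theorem for Unions of Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Gao, Langberg and Schulman, listed in B\'ar\'any and Kalai's survey of Helly-type problems, proposes an approximate Helly theorem for unions of $k$ convex sets in $\R^d$. It asserts that there is a number $h=h(d,k,\eps)$ such that, whenever every $h$ members of a family of such unions have a common point, all members have one after each convex set $K$ is enlarged to $K+\eps(K-K)$. Earlier work requires the convex sets to be fat. We prove the conjecture for arbitrary convex sets and determine the least $h$ up to a constant factor in the exponent. For fixed $d$ and large $k$, it is $(2/\eps)^{\Theta(k^{(d+1)/2})}$ if $d$ is odd and $(2k/\eps)^{\Theta(k^{d/2})}$ if $d$ is even. The upper bound rests on a shortcutting lemma, which replaces a convex set by a simplex spanned by sampled points, together with superset-sampling. This resembles the approach of Buchin, Driemel and Rohde to clustering polygonal curves. We also obtain an algorithm that, in expected linear time, finds a common point of the enlarged sets or reports that the original sets have none.
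\end{abstract}

\section{Introduction}

For a century, Helly's theorem \cite{Helly} has been the model of a local-to-global principle in geometry: finitely many convex sets in $\R^d$ have a common point if every $d+1$ of them do. It has many variations \cite{ADS,BK}, and it underlies linear programming in fixed dimension \cite{Clarkson}. Many natural constraints, however, offer a choice among several convex alternatives. For such constraints the principle fails, even on the line. Remove from $[0,n]$ the open interval of length $3/2$ centered at $i$, for one $i\in\{0,\dots,n\}$ at a time. The resulting $n+1$ unions of two intervals have no common point, but any $n$ of them do.

This example is fragile. If $n$ is large, then lengthening every interval by a small fraction of its length closes every gap. The conjecture of Gao, Langberg and Schulman \cite{GLS}, as formulated by B\'ar\'any and Kalai \cite{BK}, says that all examples are fragile in this sense. For every $d$, $k$ and $\eps>0$ there should be a number $h$ with the following property. If every $h$ members of a family of unions of $k$ convex sets in $\R^d$ have a common point, then all members have a common point once each convex set $K$ is replaced by $K+\eps(K-K)$. We write $h(d,k,\eps)$ for the least such number.

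The enlargement is affinely invariant, so a long and thin set remains thin. This is the difficulty. The sets may be thin in different directions and at unrelated scales, and no grid of bounded size is fine enough for all of them. Here we overcome this, prove the conjecture, and find the order of growth of $\log h(d,k,\eps)$.

\subsection{Related Work}

Exact Helly theorems for unions are known under a hypothesis on \emph{all} intersections. If the intersection of every subfamily is a disjoint union of at most $k$ closed convex sets, the Helly number is at most $k(d+1)$; see Amenta \cite{Amenta}, and \cite{CGG} for a topological version. Alon and Kalai \cite{AK} and Matou\v{s}ek \cite{Mat} obtained a finite bound without disjointness. Alon and Kalai also proved a $(p,q)$-theorem for unions of $k$ convex sets, which yields a bounded number of piercing points rather than one.

The closest earlier work is that of Langberg and Schulman \cite{LS}. They showed that a family of unions of $k$ \emph{fat} convex sets has a subfamily of bounded size whose intersection, after a slight contraction of the sets, lies inside the intersection of the whole family. This gives the conjecture for fat sets, and so for $d=1$. To our knowledge, no bound was known for arbitrary convex sets when $d,k\ge2$.

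The containment statement does not extend to thin sets. Let
\[
A_t=\{(u,v)\mid 0\le u\le 9^{t-1}\}\cup\{(u,v)\mid 0\le v\le 9^{-t-1}\}.
\]
For $\eps\le1$, the point $(9^t,9^{-t})$ lies in every $A_s$ with $s\ne t$, but not in the enlargement of $A_t$. So no member can be left out. This is the kind of obstruction by which Har-Peled \cite{HP} ruled out coresets for covering points with two slabs. Edwards and Varadarajan \cite{EV} showed that such coresets do exist for integer points of bounded magnitude; see also \cite{Tukan}. They choose points one after another and group the remaining points by their distance to the flat spanned so far. Integrality bounds the number of groups.

Buchin, Driemel and Rohde \cite{BDR} met a similar difficulty in $(k,\ell)$-median clustering under the Fr\'echet distance. A vertex of a median curve may lie anywhere along a long input edge, so a grid cannot locate it. Their advanced shortcutting lemma gives up a small fraction of the input. In return, the median can be replaced by a curve that is determined by a few sampled curves and can be located with grids. The superset-sampling technique of Kumar, Sabharwal and Sen \cite{KSS} then picks out the sampled curves that belong to a single cluster.

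\subsection{Our Contributions}

Some of our steps for convex sets are similar. By duality, it suffices to consider unions that contain almost all the mass of a probability measure $\mu$. We sample points from $\mu$, called anchors, and guess which of the $k$ convex sets each anchor belongs to. Once a convex set has received $d+1$ anchors, we shortcut it to the simplex they span. A shortcutting lemma shows that the enlarged simplex contains every point whose distances to the flats spanned by the anchors are known up to a factor close to one.

These distances can be guessed if they take only few scales. The nested choice of anchors is that of Edwards and Varadarajan, but we have no integrality to bound the number of scales. Two new steps replace it. First, after giving up a small fraction of the mass, the Helly theorem \emph{in a lower dimension} bounds the number of scales. Second, this is needed only for flats of codimension at least two. A hyperplane may have many scales, but all hyperplanes that do can be made to order the points in the same way. The induction therefore descends by two dimensions at a time, and a matching construction shows that this is the right pace. Our main result follows from Corollaries~\ref{cor:upper} and~\ref{cor:lower}.

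\begin{theorem}\label{thm:main}
The number $h(d,k,\eps)$ is finite for all $d,k\in\mathbb N$ and $\eps\in(0,1]$. For $k\ge12d$,
\[
\log h(d,k,\eps)=
\begin{cases}
\Theta\big(k^{(d+1)/2}\log(2/\eps)\big)&\text{if $d$ is odd,}\\[2pt]
\Theta\big(k^{d/2}\log(2k/\eps)\big)&\text{if $d$ is even,}
\end{cases}
\]
where the constants depend only on $d$. The upper bounds hold for every $k\ge1$.
\end{theorem}

In particular, $h$ is polynomial in $1/\eps$ for fixed $d$ and $k$. The theorem also has an algorithmic form. For constant $d$, $k$ and $\eps$, a point in the enlargements of $n$ intersecting unions can be found in expected time $O(n)$ (Theorems~\ref{thm:correct} and~\ref{thm:time}). By contrast, already for $d=k=2$ the exact problem includes deciding whether $n$ strips cover a box, which is 3SUM-hard \cite{GO}. Apart from separation of convex sets, our proofs use only Helly's theorem and the minimax theorem.

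\subsection{Organization}

We begin with a simple bound for unions of intervals. Next we present the shortcutting lemma and use it to find deep points of measures. Sampling then turns deep points into the upper bound on the Helly number. After that we construct the matching lower bound, and we close with the linear-time algorithm.

\section{Preliminaries}

Throughout, $\eps\in(0,1]$. Convex sets may be empty, and $B(p,r)$ is the closed Euclidean ball of radius $r$ around $p$.

\begin{definition}[enlargement]
The enlargement of a convex set $K\subseteq\R^d$ is
\[
K^\eps=K+\eps(K-K)=\{p+\eps(q-r)\mid p,q,r\in K\}.
\]
\end{definition}

The set $K^\eps$ is convex, and it is compact if $K$ is. Enlargement is monotone under inclusion and commutes with affine maps. Since $K^a-K^a=(1+2a)(K-K)$, we have $(K^a)^b=K^{a+b+2ab}$. In particular, $(K^{\eps/3})^{\eps/3}\subseteq K^\eps$.

\begin{definition}[$k$-union]
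A $k$-union $A$ is a list of $k$ convex sets, called its pieces. A point lies in $A$ if it lies in some piece. We obtain $A^\eps$ by enlarging every piece.
\end{definition}

\begin{definition}[approximate Helly number]
A family is $h$-wise intersecting if any $h$ or fewer of its members have a common point. We define $h(d,k,\eps)$ as the least $h\ge1$ such that $\bigcap_{A\in\F}A^\eps\ne\emptyset$ for every finite $h$-wise intersecting family $\F$ of $k$-unions in $\R^d$.
\end{definition}

Clearly $h(0,k,\eps)=1$, and $h$ is non-decreasing in $d$. For upper bounds we may assume that all pieces are compact. Indeed, choose a point in each intersection of at most $h$ members, and replace every piece by the convex hull of the chosen points it contains. This keeps the family $h$-wise intersecting and only shrinks the enlargements. For compact pieces, the conclusion extends to infinite families by compactness.

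We will test membership in an enlargement with affine functions.

\begin{lemma}\label{lem:separate}
Let $K\ne\emptyset$ be compact and convex, and let $x\notin K^\eps$. Then there is an affine function $f$ with $|f|\le1$ on $K$ and $f(x)>1+2\eps$.
\end{lemma}
\begin{proof}
Strictly separate $x$ from $K^\eps$ by a linear function $g$. With $g(K)=[p,q]$ we get $g(x)>q+\eps(q-p)$. This inequality survives if we decrease $p$ slightly, so that $p<q$. Compose $g$ with the increasing affine map from $[p,q]$ onto $[-1,1]$.
\end{proof}

\begin{theorem}[Helly \cite{Helly}]
If finitely many convex sets in $\R^d$ have no common point, then some $d+1$ or fewer of them have none.
\end{theorem}

Helly's theorem reduces the search for a common point to polynomially many candidates, in a standard way.

\begin{definition}[candidate]
A candidate of a collection of $k$-unions in $\R^d$ with compact pieces is the lexicographically smallest point of a non-empty intersection of $d$ of their pieces, with repetitions allowed.
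\end{definition}

\begin{lemma}\label{lem:candidate}
If finitely many $k$-unions with compact pieces have a common point, then one of their candidates is a common point.
\end{lemma}
\begin{proof}
Choose one piece from each union so that the chosen pieces intersect, and let $x$ be the lexicographically smallest point of their intersection. The points lexicographically smaller than $x$ form a non-empty convex set $C$ that misses this intersection. By Helly's theorem, $C$ misses the intersection of at most $d$ of the chosen pieces. Then $x$ is the smallest point of that intersection.
\end{proof}

\section{Simple Bound for Unions of Intervals}

We first treat the line, which is the base of our induction in odd dimensions. Intervals are fat, so this case is due to Langberg and Schulman \cite{LS}. We give a short proof because we need the explicit bound. It covers a smallest member by a grid. In each grid cell, every other member either loses a piece or has a piece so long that its enlargement contains the cell.

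\begin{theorem}\label{thm:line}
We have $h(1,k,\eps)\le(5/\eps)^k$.
\end{theorem}
\begin{proof}
Let $m=\lceil2/\eps\rceil+1$, so that $m+1\le5/\eps$. We prove the following by induction on $\kappa$. Let $I$ be a non-empty closed interval, possibly unbounded, and let $\F$ be a finite family of unions of compact intervals. Suppose that each member has at most $\kappa$ pieces meeting $I$, and that the enlargements have no common point in $I$. Then some $(m+1)^\kappa$ or fewer members have no common point in $I$. The theorem is the case $I=\R$, $\kappa=k$.

If some member has no piece meeting $I$, that member suffices. This covers $\kappa=0$. Otherwise, consider for each member the union of its pieces that meet $I$, and let $A$ be a member for which this union has the smallest diameter $\Delta$. Cover $A\cap I$ by $m$ closed intervals $J\subseteq I$ of length at most $\Delta/m$.

Fix one such $J$, and discard the members whose enlargement contains $J$. The enlargements of the others still have no common point in $J$. Suppose that a member has $\kappa$ pieces meeting $J$. These are all its pieces that meet $I$, so their union has diameter at least $\Delta$. Hence one of them has length at least $(\Delta-\Delta/m)/2$. Its enlargement extends it on both sides by at least $\eps\Delta(m-1)/(2m)\ge\Delta/m$, so the member was discarded. Thus the induction hypothesis applies to $J$ with $\kappa-1$. Together with $A$, we use at most $1+m(m+1)^{\kappa-1}\le(m+1)^\kappa$ members.
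\end{proof}

\section{Deep Points for Unions of Convex Sets by Shortcutting}\label{sec:deep}

This section contains the core of the upper bound. Let $d\ge2$, assume that $h'=h(d-2,k,\eps/3)$ is finite, and set
\begin{equation}\label{eq:parameters}
\eta=\frac1{\lceil12(d+1)/\eps\rceil},\qquad
t=\frac{(kh')^{d-1}}{\eta^2},\qquad
\Lambda=\frac{(kh')^d}{\eta^8},\qquad
\delta=\frac1{2h'\Lambda^{kd+1}}.
\end{equation}
Note that $1/\eta$ is an integer and $1/\eta\ge36$. Let $\mu$ be a probability measure on $\R^d$ with finite support $Y$.

\begin{definition}[deep point]
A point $x\in\R^d$ is deep for $\mu$ if $x\in A^\eps$ for every $k$-union $A$ with $\mu(A)\ge1-\delta$.
\end{definition}

Our goal is to show that a deep point exists. We start with the shortcutting lemma. It says when a convex set containing the anchors $s_1,\dots,s_{d+1}$ can be replaced by their convex hull without losing $x$ from the enlargement. The function $\ell_i$ measures the distance from the first $i$ anchors. For the last distance, measured by $\xi$, the point $x$ may be about as far as the last anchor, or much closer.

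\begin{lemma}[shortcutting using $d+1$ anchors]\label{lem:shortcut}
Let $s_1,\dots,s_{d+1},x\in\R^d$, and let $\ell_1,\dots,\ell_{d-1},\xi$ be affine functions such that
\begin{enumerate}
\item each $\ell_i$ vanishes at $s_1,\dots,s_i$ and takes values in $[1,1+\eta]$ at $s_{i+1},\dots,s_{d+1}$ and at $x$;
\item $\xi$ vanishes at $s_1,\dots,s_d$ but not identically, and $\xi(x)=\theta\,\xi(s_{d+1})$ for some $\theta$ with $|\theta|\le3\eta$ or $|\theta-1|\le3\eta$.
\end{enumerate}
Then $x\in\conv\{s_1,\dots,s_{d+1}\}^\eps$.
\end{lemma}
\begin{proof}
Let $\ell_0$ be the constant function $1$. Evaluating a linear relation at $s_1,\dots,s_d$ in turn shows that $\ell_0,\dots,\ell_{d-1},\xi$ are linearly independent. So they form a basis of the affine functions.

Let $f=\sum_{i<d}c_i\ell_i+c\,\xi$ satisfy $|f(s_j)|\le1$ for all $j$. By Lemma~\ref{lem:separate}, it suffices to show that $|f(x)|\le1+2\eps$. Put
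\[
c_d=c\,\xi(s_{d+1}),\qquad \sigma_j=\sum_{i<j}c_i\quad(0\le j\le d+1),\qquad \Gamma=\sum_{i=0}^d|c_i|.
\]
The hypotheses give $|f(s_j)-\sigma_j|\le3\eta\Gamma$ for $1\le j\le d+1$. Hence $|\sigma_j|\le1+3\eta\Gamma$. Since $c_i=\sigma_{i+1}-\sigma_i$ and $3\eta\le\eps/(4(d+1))$,
\[
\Gamma\le2(d+1)(1+3\eta\Gamma)\le2(d+1)+\Gamma/2 .
\]
Thus $\Gamma\le4(d+1)$ and $3\eta\Gamma\le\eps$. Finally, $f(x)=\sum_{i<d}c_i\ell_i(x)+\theta c_d$ is within $3\eta\Gamma$ of $\sigma_d$ or of $\sigma_{d+1}$. So $|f(x)|\le1+2\eps$.
\end{proof}

To produce the functions $\ell_i$, we show that almost all the mass lies at few scales from any flat of codimension at least two. This is where the lower-dimensional Helly number enters.

Let $\mathcal H$ be the finite family of all $k$-unions $A$ with $\mu(A)\ge1-\delta$ whose pieces are convex hulls of subsets of $Y$. Replacing a piece $K$ by $\conv(K\cap Y)$ preserves the mass of a union and shrinks its enlargement. So if $\mu$ has no deep point, then $\bigcap_{A\in\mathcal H}A^\eps=\emptyset$.

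\begin{lemma}[few scales]\label{lem:scales}
Suppose that $\mu$ has no deep point. Let $E$ be a flat of dimension at most $d-2$, and let $X\subseteq Y$ with $\mu(X)\ge2h'\delta$. Then there are an affine function $\ell$ vanishing on $E$ and a set $X'\subseteq X$ such that $\mu(X')\ge\mu(X)/(2t)$ and $1\le\ell\le1+\eta$ on $X'$.
\end{lemma}
\begin{proof}
By extending $E$, we may assume that it has dimension $d-2$. Consider the $k$-unions $A^{\eps/3}\cap E$ in $E$, for $A\in\mathcal H$. If they were $h'$-wise intersecting, their $(\eps/3)$-enlargements would have a common point, and this point would lie in every $A^\eps$. So there is a subfamily $\mathcal W\subseteq\mathcal H$ of at most $h'$ members with
\[
E\cap\bigcap_{A\in\mathcal W}A^{\eps/3}=\emptyset .
\]
We give up the points outside $\bigcap\mathcal W$. They have mass at most $h'\delta\le\mu(X)/2$.

For a remaining point $y\in X$, choose from each member of $\mathcal W$ a piece containing $y$. The $(\eps/3)$-enlargements of these pieces have no common point in $E$. By Helly's theorem in $E$, at most $d-1$ of them already have none. Let $Q$ be the intersection of the corresponding pieces. Then $y\in Q$ and $Q^{\eps/3}\cap E=\emptyset$. At most $(kh')^{d-1}$ different sets $Q$ arise.

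Fix $Q$. Since $Q^{\eps/3}$ is compact and convex, some affine function $g$ vanishes on $E$ and is positive on $Q^{\eps/3}$. Write $g(Q)=[p,q]$. Then $p>0$ and $p-\frac\eps3(q-p)>0$, so $q-p<3p/\eps\le p/\eta$. Hence $[p,q]$ is covered by $1/\eta^2$ intervals of the form $[r,r+\eta p]$ with $r\ge p$. On the corresponding part of $Q$, the function $\ell=g/r$ takes values in $[1,1+\eta]$. There are at most $t$ parts in total, and one of them contains mass at least $\mu(X)/(2t)$ of $X$.
\end{proof}

Hyperplanes need a different treatment. The points $(9^t,9^{-t})$ from the introduction show the danger: two functions may have many scales and order the points in opposite ways. We rule this out by applying Lemma~\ref{lem:scales} to their common zero set.

\begin{definition}[following]
A function $g$ follows a function $f$ on $X$ if there is a constant $c\in\R$ such that, for every $x\in X$, we have $g(x)=c\,\rho(x)f(x)$ for some $\rho(x)\in[1,1+\eta]$.
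\end{definition}

\begin{lemma}[aligning two hyperplanes]\label{lem:align}
Suppose that $\mu$ has no deep point. Let $\xi,\xi'$ be affine functions, and let $X\subseteq Y$ with $\mu(X)\ge2h'\delta$. Then there is a set $X'\subseteq X$ with $\mu(X')\ge\eta\,\mu(X)/(84t)$ on which $\xi$ follows $1$, or $\xi'$ follows $1$, or $\xi'$ follows $\xi$.
\end{lemma}
\begin{proof}
If $\xi$ is constant, or $\xi'$ is a multiple of $\xi$, take $X'=X$. Otherwise we find $\alpha,\beta\in\R$ and $X_1\subseteq X$ with $\mu(X_1)\ge\mu(X)/(2t)$ such that
\[
1\le\alpha\xi+\beta\xi'\le1+\eta\quad\text{on }X_1 .
\]
If $1,\xi,\xi'$ are linearly dependent, then $1$ is now a linear combination of $\xi$ and $\xi'$, and we take $X_1=X$. If they are independent, then $E=\{\xi=\xi'=0\}$ is a flat of dimension $d-2$. Every affine function vanishing on $E$ is a linear combination of $\xi$ and $\xi'$, so Lemma~\ref{lem:scales} applies.

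Write $u=\alpha\xi$ and $v=\beta\xi'$. At each point of $X_1$, one of the numbers $u$, $v$, $v/u$ has absolute value in $[1/2,4]$. Indeed, if $|u|<1/2$ then $v\in[1/2,2]$, and if $|u|>4$ then $|v/u|\in[1/2,3/2]$. Cover $[-4,-1/2]\cup[1/2,4]$ by $14/\eta$ intervals of length $\eta/2$. Within each interval, the sign is constant and absolute values differ by a factor of at most $1+\eta$.

This splits $X_1$ into at most $42/\eta$ classes, according to which of the three numbers lies in which interval. Let $X'$ be a heaviest class. If it is defined by $u$, then $\xi$ follows $1$. If it is defined by $v$, then $\xi'$ follows $1$. If it is defined by $v/u$, then $\xi'$ follows $\xi$.
\end{proof}

For a single function, many scales do no harm, since we can take the anchor from a larger scale.

\begin{lemma}[dominating anchors]\label{lem:dominate}
Let $\xi$ be a function on a non-empty set $X\subseteq Y$. There are sets $Z,X'\subseteq X$, each of mass at least $\eta^2\mu(X)/8$, with the following property. For all $a\in Z$ and $x\in X'$, we have $\xi(x)=\theta\,\xi(a)$ for some $\theta$ with $|\theta|\le\eta$ or $(1+\eta)^{-1}\le\theta\le1+\eta$.
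\end{lemma}
\begin{proof}
Let $m$ be a median of $|\xi|$ on $X$ with respect to $\mu$. If the points of $X$ with $|\xi|\le\eta m$ have mass at least $\mu(X)/4$, let them form $X'$, and let $Z$ consist of the points with $|\xi|\ge m$.

Otherwise $m>0$, and the points with $\eta m<|\xi|\le m$ have mass at least $\mu(X)/4$. Cover their values by $2/\eta^2$ intervals of length $\eta^2m$ on which $|\xi|\ge\eta m$. Let $Z=X'$ be a heaviest class.
\end{proof}

Algorithm~\ref{alg:anchors} combines these steps. It serves only the proof, and it is run under the assumption that $\mu$ has no deep point. For every $x\in Y$ we may then fix a union $A_x\in\mathcal H$ with $x\notin A_x^\eps$, and we denote its pieces by $K_{x,1},\dots,K_{x,k}$. The algorithm keeps a shrinking set $X$, one list $S_b$ of anchors for each index $b$, and a reference function $\xi$. Line~\ref{line:guess} is the superset-sampling step: it decides to which piece the new anchor belongs.

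\begin{algorithm}[H]
\caption{Anchors for Shortcutting\label{alg:anchors}}
\begin{algorithmic}[1]
\Procedure{Anchors}{$\mu$}
\State $X\gets Y$, \ $\xi\gets1$, \ $S_1,\dots,S_k\gets$ empty lists
\Loop
\State $(Z,X)\gets$ the sets from Lemma~\ref{lem:dominate} for $\xi$ and $X$\label{line:dominate}
\State choose $a\in Z$ and $b\in\{1,\dots,k\}$ maximizing $\mu(\{x\in X\mid a\in K_{x,b}\})$\label{line:guess}
\State $X\gets\{x\in X\mid a\in K_{x,b}\}$; append $a$ to $S_b$; $j\gets|S_b|$\label{line:append}
\If{$j\le d-1$}
\State $(\ell_{b,j},X)\gets$ the result of Lemma~\ref{lem:scales} for the affine hull of $S_b$ and $X$\label{line:scales}
\ElsIf{$j=d$}
\State $\xi_b\gets$ a non-zero affine function vanishing on $S_b$
\State $X\gets$ the set from Lemma~\ref{lem:align} for $\xi$, $\xi_b$ and $X$\label{line:align}
\State \textbf{if} $\xi$ follows $1$ on $X$ \textbf{then} $\xi\gets\xi_b$\label{line:reference}
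\Else
\State \Return $b$, $S_b$ and any $x\in X$
\EndIf
\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

We show that its output contradicts the choice of $A_x$.

\begin{theorem}\label{thm:deep}
With $\delta$ as in \eqref{eq:parameters}, every finitely supported probability measure on $\R^d$ has a deep point.
\end{theorem}
\begin{proof}
Suppose that $\mu$ has none, and run Algorithm~\ref{alg:anchors}. Each round appends one anchor, and the algorithm returns as soon as a list has $d+1$ entries. So there are at most $kd+1$ rounds.

\medskip\noindent\textbf{Mass.}
We show by induction that a round divides $\mu(X)$ by at most $\Lambda$. Along the way, all sets $X$ and $Z$ that occur have mass at least $\Lambda^{-(kd+1)}=2h'\delta$, so the lemmas are applicable and $X$ is never empty.

Line~\ref{line:dominate} loses a factor of at most $8/\eta^2$, for both $X$ and $Z$. In particular, $\mu(Z)\ge2\delta$. Draw $a$ from $Z$ according to $\mu$. For every fixed $x$ we have $\Pr[a\notin A_x]\le\delta/\mu(Z)\le1/2$. Hence some $a\in Z$ lies in $A_x$ for at least half the mass of $X$, and line~\ref{line:append} loses a factor of at most $2k$. Line~\ref{line:scales} or line~\ref{line:align} loses a factor of at most $84t/\eta$. The product is $1344\,kt/\eta^3$, which is at most $\Lambda$ because $1344\le\eta^{-3}$.

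\medskip\noindent\textbf{Invariants.}
At the start of every round, the following hold.
\begin{enumerate}
\item[(I)] We have $S_b\subseteq K_{x,b}$ for every $b$ and every $x\in X$.
\item[(II)] Every $\ell_{b,i}$ defined so far vanishes at the first $i$ entries of $S_b$. It takes values in $[1,1+\eta]$ on $X$ and at all later entries of $S_b$.
\item[(III)] On $X$, every $\xi_b$ defined so far follows $\xi$, or follows a function that follows $1$.
\end{enumerate}
All three survive when $X$ shrinks. Line~\ref{line:append} maintains (I). Invariant (II) holds because each new anchor belongs to the set $X$ from the start of its round.

For (III), consider line~\ref{line:reference}, and note that every function follows itself. If the old reference $\xi$ follows $1$, then all earlier functions satisfy the second alternative, and the new function $\xi_b$ becomes the reference. Otherwise $\xi$ is unchanged, and by Lemma~\ref{lem:align} the new function follows $1$ or follows $\xi$.

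\medskip\noindent\textbf{The last round.}
Let the algorithm return $b$, $S_b=(s_1,\dots,s_{d+1})$ and $x$. Both $a=s_{d+1}$ and $x$ belong to the set $X$ from the start of that round. By (II), the functions $\ell_{b,1},\dots,\ell_{b,d-1}$ satisfy the first hypothesis of Lemma~\ref{lem:shortcut}.

We claim that $\xi_b(x)=\theta\,\xi_b(a)$ for some $\theta$ with
\[
|\theta|\le\eta(1+\eta)\qquad\text{or}\qquad(1+\eta)^{-2}\le\theta\le(1+\eta)^2 .
\]
If $\xi_b$ follows $\xi$, multiply the factor from Lemma~\ref{lem:dominate} by $\rho(x)/\rho(a)$. If $\xi_b$ follows a function that follows $1$, the second range applies directly. In either case $\theta$ is within $3\eta$ of $0$ or of $1$, which is the second hypothesis of Lemma~\ref{lem:shortcut}.

By (I) and line~\ref{line:append}, we have $S_b\subseteq K_{x,b}$. Therefore $x\in\conv(S_b)^\eps\subseteq K_{x,b}^\eps$, contradicting $x\notin A_x^\eps$.
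\end{proof}

\section{Upper Bound on the Helly Number by Sampling}

It remains to find a measure that gives large mass to every member of an $h$-wise intersecting family. We use duality in the manner of Alon and Kleitman \cite{AKl}, together with a sample-compression argument \cite{LW}. For $\gamma\in(0,1)$ let
\[
s(\gamma)=\left\lceil\frac{4d}\gamma\ln\frac{4dk}\gamma\right\rceil .
\]

\begin{lemma}[candidates from a sample]\label{lem:sample}
Let $w$ be a probability distribution on a finite family of $k$-unions with compact pieces, and draw $s=s(\gamma)$ members independently from $w$. With probability at least $1/2$, every candidate of the sample that lies in all sampled members is missed by members of total weight at most $\gamma$.
\end{lemma}
\begin{proof}
A candidate is specified by $d$ pairs, each consisting of a position in the sample and the index of a piece. There are $(ks)^d$ specifications. Fix one, and condition on the members at the positions it uses. If the resulting candidate is missed by weight more than $\gamma$, then all other sampled members contain it with probability at most $e^{-\gamma(s-d)}$.

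With $D=4dk/\gamma\ge4$ we have $ks\le D^2$ and $\gamma(s-d)\ge4d\ln D-d$. The union bound gives a failure probability of at most $e^dD^{-2d}\le1/2$.
\end{proof}

\begin{theorem}\label{thm:recursion}
Let $d\ge2$, and suppose that $h'=h(d-2,k,\eps/3)$ is finite. Then, for an absolute constant $C$,
\[
\log h(d,k,\eps)\le C\,d^2k\,\log(2kh'/\eps).
\]
\end{theorem}
\begin{proof}
Take $\delta$ from \eqref{eq:parameters}. Let $\F$ be a finite $s(\delta)$-wise intersecting family of $k$-unions with compact pieces. Every sample of $s(\delta)$ members has a common point. So by Lemmas~\ref{lem:candidate} and~\ref{lem:sample}, for every distribution $w$ on $\F$ some candidate of $\F$ lies in members of total weight at least $1-\delta$.

There are finitely many candidates. By the minimax theorem, there is a probability measure $\mu$ on them with $\mu(A)\ge1-\delta$ for all $A\in\F$. By Theorem~\ref{thm:deep}, $\mu$ has a deep point, and this point lies in every $A^\eps$.

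Hence $h(d,k,\eps)\le s(\delta)\le(4dk/\delta)^2$. The claim follows because $\log\Lambda=O(d\log(2kh'/\eps))$ and $1/\delta=2h'\Lambda^{kd+1}$.
\end{proof}

\begin{corollary}\label{cor:upper}
For every $d\ge1$ there is a constant $C_d$ such that, for all $k\ge1$ and $\eps\in(0,1]$, the number $\log h(d,k,\eps)$ is at most $C_d\,k^{(d+1)/2}\log(2/\eps)$ if $d$ is odd, and at most $C_d\,k^{d/2}\log(2k/\eps)$ if $d$ is even.
\end{corollary}
\begin{proof}
We apply Theorem~\ref{thm:recursion} inductively. Replacing $\eps$ by $\eps/3$ changes $\log(2/\eps)$ and $\log(2k/\eps)$ by a factor of at most $3$. For even $d$, start from $h(0,k,\eps)=1$. For odd $d$, start from Theorem~\ref{thm:line} and use $\log(2k/\eps)\le k\log(2/\eps)$.
\end{proof}

\section{Lower Bound on the Helly Number by Lifting}

We now show that every two dimensions do contribute a factor of $k$ to the exponent. The examples come from point sets that can be separated from any given point by few pieces.

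\begin{definition}[evasive set]
A finite set $X\subseteq\R^d$ is $k$-evasive if for every $x\in\R^d$ there are $k$ possibly empty parts $X_1,\dots,X_k\subseteq X$ that cover all but at most one point of $X$ and satisfy $x\notin\conv(X_i)^\eps$ for all $i$.
\end{definition}

This property is preserved by translation, by scaling, and by increasing $k$.

\begin{lemma}\label{lem:evasive}
If $\R^d$ contains a $k$-evasive set of $n\ge2$ points, then $h(d,k,\eps)\ge n$.
\end{lemma}
\begin{proof}
Consider all $k$-unions $(\conv X_1,\dots,\conv X_k)$ whose parts cover all but at most one point of the set. This finite family is $(n-1)$-wise intersecting, and its enlargements have no common point.
\end{proof}

\begin{lemma}\label{lem:progression}
The set $\{1,\dots,n\}\subseteq\R$ is $k$-evasive if $2n\le(1+1/\eps)^{\lfloor k/2\rfloor}$.
\end{lemma}
\begin{proof}
Given $x$, omit a point nearest to $x$. On either side of $x$, the distances from $x$ to the other points lie in an interval $[D,D+n-1]$ with $D\ge1/2$. The endpoints of this interval have ratio less than $2n$. So it is covered by $\lfloor k/2\rfloor$ ranges of the form $[r,(1+1/\eps)r)$. The points in one range have a convex hull of length less than $r/\eps$, at distance at least $r$ from $x$. Its enlargement therefore misses $x$.
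\end{proof}

The lifting adds the two coordinates $(9^t,9^{-t})$ from the introduction. With them, two pieces separate any one point from all the others, however many there are. We can thus nest many levels at a cost of two pieces each. The pieces of the original construction are needed only once, at the level where the given point leaves the nested structure.

\begin{lemma}[lifting]\label{lem:lift}
Let $M\ge2$ and $L\ge0$ be integers.
\begin{enumerate}
\item[(a)] If $\R^d$ contains a $k$-evasive set of $M$ points, then $\R^{d+2}$ contains a $(k+2L)$-evasive set of $M^L$ points.
\item[(b)] The plane contains an $(M+2L)$-evasive set of $M^L$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), let $G=\{g_1,\dots,g_M\}$ be the given set. We first note that it is evasive with a uniform margin. For a system of $k$ parts covering all but at most one point of $G$, consider the distance from $y$ to the union of their enlarged hulls. The maximum of this distance over the finitely many systems is continuous in $y$, is positive, and tends to infinity with $\|y\|$. So it is at least some $\gamma>0$ everywhere. In case (b), put $d=0$, $k=M$ and $\gamma=1$, and let every $g_t$ be the empty tuple.

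For $1\le t\le M$ define $p_t=(g_t,9^t,9^{-t})$ and
\[
N_t=\{(y,u,v)\in\R^d\times\R\times\R\ \mid\ |u-9^t|\le9^t/2,\ |v-9^{-t}|\le9^{-t}/2\}.
\]
The sets $N_t$ are pairwise disjoint. Choose $r>0$ with $3r<\min\{\gamma,\,9^{-M}/2\}$.

We use induction on $L$. For $L=0$, a single point suffices. For $L\ge1$, place a scaled translate $P_t$ of the set for $L-1$ inside each ball $B(p_t,r)$, and let $X=P_1\cup\dots\cup P_M$. Then $\conv(P_t)^\eps\subseteq B(p_t,3r)\subseteq N_t$, and $|X|=M^L$. Let $x=(y,u,v)$ be given.

\medskip\noindent\textbf{Case 1:} $x\in N_t$ for some $t$.
Let one part be the union of all $P_s$ with $s<t$. Its $u$-coordinates lie in $[0,\frac32\,9^{t-1}]$, so on its enlarged hull they are at most $9^t/3$. This hull misses $x$. Let a second part be the union of all $P_s$ with $s>t$. On its enlarged hull the $v$-coordinate is at most $9^{-t}/3$, so it misses $x$ too. By induction, $k+2(L-1)$ further parts handle all but one point of $P_t$.

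\medskip\noindent\textbf{Case 2:} $x$ lies in no $N_t$.
Then $x\notin\conv(P_t)^\eps$ for every $t$. In case (b), use the $M$ sets $P_t$ as parts. In case (a), take parts $G_1,\dots,G_k$ of $G$ whose enlarged hulls have distance at least $\gamma$ from $y$. For each $i$, let $X_i$ be the union of the sets $P_t$ with $g_t\in G_i$. The projection of $\conv(X_i)^\eps$ to $\R^d$ lies within distance $3r<\gamma$ of $\conv(G_i)^\eps$, so it misses $y$. If a point $g_t$ was omitted, use $P_t$ as one more part. This gives at most $k+1\le k+2L$ parts.
\end{proof}

\begin{corollary}\label{cor:lower}
For every $d\ge1$ there is a constant $c_d>0$ such that, for all $k\ge12d$ and $\eps\in(0,1]$, the number $\log h(d,k,\eps)$ is at least $c_d\,k^{(d+1)/2}\log(2/\eps)$ if $d$ is odd, and at least $c_d\,k^{d/2}\log(2k/\eps)$ if $d$ is even.
\end{corollary}
\begin{proof}
Let $k_0=\lfloor k/2\rfloor\ge6$, $L=\lfloor k/(2d)\rfloor$ and $j=\lfloor d/2\rfloor$. Then $k_0+2jL\le k$.

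Let $d$ be odd, and put $Q=(1+1/\eps)^{\lfloor k_0/2\rfloor}\ge8$. Lemma~\ref{lem:progression} gives a $k_0$-evasive set of $n=\lfloor Q/2\rfloor\ge\sqrt Q$ points on the line, so $\log n=\Omega(k\log(2/\eps))$. Applying Lemma~\ref{lem:lift}(a) $j$ times yields a $k$-evasive set of $n^{L^j}$ points in $\R^d$. Lemma~\ref{lem:evasive} gives the bound.

Let $d$ be even. Apply Lemma~\ref{lem:lift}(b) with $M=k_0$, and then Lemma~\ref{lem:lift}(a) $j-1$ times. This yields a $k$-evasive set of $k_0^{L^j}$ points in $\R^d$, so $\log h(d,k,\eps)=\Omega(k^{d/2}\log k)$. Moreover, $h(d,k,\eps)\ge h(d-1,k,\eps)$, and the odd case gives $\log h(d,k,\eps)=\Omega(k^{d/2}\log(2/\eps))$. Averaging the two bounds proves the claim.
\end{proof}

\section{Linear-Time Approximation of a Common Point}

In this section $d$, $k$ and $\eps$ are constants. The input is a family $\F$ of $n$ $k$-unions with compact pieces. We work on a real RAM and assume two primitives that take constant time. The first tests whether a point lies in a piece. The second returns the lexicographically smallest point in the intersection of $d$ pieces, or reports that there is none. Both are available for polytopes of constant complexity.

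Algorithm~\ref{alg:point} uses Clarkson's reweighting \cite{Clarkson} to collect a constant number of points, such that every member misses only a few of them. It then shortcuts each piece to the convex hull of the collected points it contains. Only a constant number of distinct unions remain, and Theorem~\ref{thm:main} guarantees that their enlargements intersect. Let $h$ be an integer upper bound on $h(d,k,\eps)$ from Corollary~\ref{cor:upper}, and let $N=(4d+4)h+1$.

\begin{algorithm}[H]
\caption{Common Point by Sampling and Shortcutting\label{alg:point}}
\begin{algorithmic}[1]
\Procedure{Common-Point}{$\F$}
\If{$n<2^N$}
\State \Return a candidate of $\F$ that lies in all members, or ``empty'' if there is none
\EndIf
\State $M\gets\lceil n^{1/(2d+2)}\rceil$; \ $P\gets$ empty list; \ give every member weight $1$
\While{$|P|<N$}
\State $\mathcal S\gets s(1/M)$ members drawn independently, in proportion to their weights
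\State $y\gets$ a candidate of $\mathcal S$ in all members of $\mathcal S$; \textbf{if} there is none \textbf{then return} ``empty''
\If{the members missing $y$ carry at most a $1/M$ fraction of the total weight}
\State append $y$ to $P$, and multiply the weights of these members by $M$
\EndIf
\EndWhile
\State $\F'\gets$ the distinct $k$-unions obtained from $\F$ by replacing each piece $K$ by $\conv(K\cap P)$
\State \Return a point of $\bigcap_{A\in\F'}A^\eps$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We first verify that the answer is always correct.

\begin{theorem}\label{thm:correct}
If Algorithm~\ref{alg:point} reports ``empty'', then the members of $\F$ have no common point. Otherwise it returns a point of $\bigcap_{A\in\F}A^\eps$.
\end{theorem}
\begin{proof}
The first claim, and the case $n<2^N$, follow from Lemma~\ref{lem:candidate}. Suppose that $n\ge2^N$ and the loop completes. Each appended point at most doubles the total weight, so the final total is at most $n2^N\le n^2$. A member that misses $j$ entries of $P$ has weight $M^j\ge n^{j/(2d+2)}$. Hence $j\le4d+4$.

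Any $h$ members together miss fewer than $N$ entries, so they share a point of $P$. Thus $\F'$ is $h$-wise intersecting, and its enlargements have a common point. This point lies in the enlargement of every member of $\F$.
\end{proof}

Finally we bound the running-time.

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:point} has expected running-time $O(n)$.
\end{theorem}
\begin{proof}
If $n<2^N$, the input has constant size. Otherwise, by Lemma~\ref{lem:sample}, each iteration returns or appends a point with probability at least $1/2$. So the expected number of iterations is at most $2N$.

The sample has size $s=O(M\log n)$. Computing and testing its candidates takes time $O(s^{d+1})=O(\sqrt n\log^{d+1}n)$. Drawing the sample and updating the weights takes time $O(n)$.

A member of $\F'$ is described by $k$ subsets of the $N$ entries of $P$. So $\F'$ has at most $2^{Nk}$ members and is computed in time $O(n)$. For the last step, try every choice of one piece per member of $\F'$. Each choice gives a linear program of constant size.
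\end{proof}

\section{Conclusion}

We have proved the conjecture of Gao, Langberg and Schulman, and determined the approximate Helly number of unions of $k$ convex sets up to a constant factor in the exponent for every fixed dimension. The growth is governed by flats of codimension two. They bound the number of scales in the upper bound, and they carry the construction in the lower bound.

Several questions remain. The constants $c_d$ and $C_d$ are far apart, and our lower bound says nothing when $k$ is small compared to $d$. For instance, we do not know how $h(d,2,\eps)$ grows with $d$. The constant hidden in the running-time of Algorithm~\ref{alg:point} is at least exponential in $h$, and it would be interesting to make it polynomial in $h$. Finally, one may ask whether a colorful version of Theorem~\ref{thm:main} holds with the same bounds.

\end{document}
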